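# Uniqueness of the scaling solutions of two fluid hydrodynamics in a trapped gas at unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landau's two fluid equations for a harmonically trapped unitary gas are known to have scaling solutions, whose dynamics does not depend on temperature. We prove the converse. Every smooth motion of the cloud with a single irrotational velocity field and a uniform temperature is a scaling solution. The result holds at any amplitude, for any anisotropy and time dependence of the trap, on both sides of the superfluid transition, and with no assumption on the symmetry or the growth of the velocity. The linearity of the velocity field follows for every potential growing more slowly than $r^4$. This exponent is optimal, as we show by constructing exact rotating waves in anharmonic traps. A second, local theorem shows that a superfluid starting from rest in a harmonic trap either follows a scaling law or develops counterflow. We calculate how this counterflow sets in.

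---

When the scattering length of a Fermi gas diverges, the interaction no longer provides a length scale. The energy density is then a homogeneous function of degree $5/3$ of the particle density $n$ and the entropy density $s$. Consequently the chemical potential $\mu$ and the temperature $T$ are homogeneous of degree $2/3$. This property underlies the universal thermodynamics of the unitary gas [1,2] and holds in both the normal and the superfluid phase.

Scale invariance also gives exact results for the dynamics. Castin found scaling solutions of the many-body problem in isotropic harmonic traps [3]. For deformed traps, Hou, Pitaevskii and Stringari showed that the linearized two fluid equations have scaling modes with temperature independent frequencies [4]. In these modes the two components move together and the temperature stays uniform. At large amplitude such solutions are known for classical gases [5], for superfluids at $T=0$ [6] and for the normal unitary gas [7]. J. Hou and Schäfer showed that they also solve the nonlinear two fluid equations [8]. The frequencies of higher compressional modes, in contrast, are observed to vary with temperature [9].

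These hydrodynamic solutions are obtained by assuming a velocity field linear in the coordinates and checking the equations. This leaves open whether other motions have the same universal character, and in linear theory there can be infinitely many. Here we prove that in the nonlinear theory there are none. The mathematical problem is related to Ovsyannikov's problem of flows in which each particle keeps its pressure. In the absence of a trap, that problem has been solved in two dimensions [10], and its steady irrotational case is the subject of Hamel's theorem [11]. These results do not cover the time dependent, three dimensional, trapped flows considered below, and we do not use them.

In units $m=k_B=1$, the dissipationless Landau equations in a potential $V(\mathbf r,t)$ read [8,12]

$$\partial_t n+\nabla\cdot\mathbf j=0,\qquad \partial_t s+\nabla\cdot(s\mathbf v_n)=0, \tag{1}$$

$$\partial_t\mathbf v_s+\nabla\left(\tfrac12 v_s^2+\mu+V\right)=0,\qquad \nabla\times\mathbf v_s=0, \tag{2}$$

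$$\partial_t j_i+\partial_k\left(n_nv_{ni}v_{nk}+n_sv_{si}v_{sk}\right)=-\partial_iP-n\,\partial_iV . \tag{3}$$

Here $\mathbf j=n_n\mathbf v_n+n_s\mathbf v_s$ is the sum of the normal and superfluid currents, $P$ is the pressure, and repeated indices are summed. Where $n_s=0$, Eq. (2) is dropped. We take $T>0$ and consider solutions with smooth velocities, $\mu$ and $T$.

Suppose that $\mathbf v_n=\mathbf v_s\equiv\mathbf v$, and set $D=\partial_t+\mathbf v\cdot\nabla$. Let $\mathbf r'$ be the initial position of a fluid element and $J=\det(\partial\mathbf r/\partial\mathbf r')$. By Eq. (1), both $n$ and $s$ vary as $1/J$ along the motion. Homogeneity then gives

$$T=\theta\,T_0(\mathbf r'),\qquad \mu=\theta\,\mu_0(\mathbf r'),\qquad \theta=J^{-2/3}, \tag{4}$$

where the subscript $0$ denotes initial values. Since $dP=n\,d\mu+s\,dT$, Eq. (3) becomes

$$D\mathbf v=-\nabla(\mu+V)-\frac{s}{n}\nabla T . \tag{5}$$

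We call a solution *universal* if

$$\mathbf v_n=\mathbf v_s=\mathbf v,\qquad \nabla\times\mathbf v=0,\qquad \nabla T=0 . \tag{6}$$

Inside the superfluid the first condition implies the other two, as one sees by comparing Eqs. (2) and (5). There, universal simply means free of counterflow.

The last two conditions also follow from temperature independence, in either phase. Prepare two clouds at different temperatures, each in equilibrium in the same arbitrary potential $V_0$, so that $\mu_0=\mu_c-V_0$. Give them the same irrotational initial velocity and let them evolve in $V$ without counterflow. For each cloud, Eqs. (4) and (5) give

$$D\mathbf v+\nabla V-\theta\,\nabla[V_0(\mathbf r')]=-h_0(\mathbf r')\,\nabla\theta , \tag{7}$$

where $h_0=\mu_0+T_0s_0/n_0$ is the initial enthalpy per particle. If the two clouds have the same velocity field, the left-hand sides coincide. Provided their enthalpy profiles differ on a dense set, it follows that $\nabla\theta=0$. The temperature then stays uniform, the force in Eq. (5) is a gradient, and Kelvin's theorem keeps the flow irrotational.

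For a universal flow we write $\mathbf v=\nabla\phi$ and $\gamma(t)=-\dot T/T$. After a function of time is absorbed into $\phi$, the hydrodynamic equations are equivalent to

$$\nabla^2\phi=\tfrac32\gamma(t), \tag{8}$$

$$\partial_t\phi+\tfrac12|\nabla\phi|^2+V+\mu=0, \tag{9}$$

$$D\mu=-\gamma\mu . \tag{10}$$

The initial temperature, the equation of state and the superfluid density have dropped out. Applying $D$ to Eq. (9) we find

$$\partial_t^2\phi+\partial_t|\nabla\phi|^2+\phi_i\phi_j\phi_{ij}=\gamma\mu-DV . \tag{11}$$

From now on, Cartesian indices on a scalar denote spatial derivatives.

For a harmonic trap $V=\frac12\mathbf r\cdot K(t)\mathbf r$, with $K$ any symmetric matrix, the scaling solutions are

$$\mathbf r=\mathbf X(t)+B(t)\mathbf r',\qquad \mu_0=\mu_c-\tfrac12\mathbf r'\cdot K_0\mathbf r' . \tag{12}$$

Here $\mathbf r'$ is measured from the initial center of the cloud, $B(0)=1$, and $K_0$ is symmetric and positive definite. Equation (5) reduces to

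$$\ddot{\mathbf X}=-K\mathbf X,\qquad \ddot B+KB=(\det B)^{-2/3}(B^{T})^{-1}K_0 . \tag{13}$$

Since $B^T\dot B-\dot B^TB$ is conserved, the flow is irrotational when $\dot B(0)$ is symmetric. At given $T_0$ and atom number these solutions have eighteen parameters, namely $\mathbf X(0)$, $\dot{\mathbf X}(0)$, $K_0$ and $\dot B(0)$. Their small oscillations include the modes of Ref. [4].

The linearized equations have further universal solutions. In a static trap with frequencies $\omega_i$, and for $\gamma=0$, the perturbation of $\phi$ must be harmonic and satisfy

$$\partial_t^2\delta\phi+\sum_i\omega_i^2x_i\partial_i\delta\phi=0 .$$

One solution is $\delta\phi\propto xyz$, with $\omega^2=\omega_x^2+\omega_y^2+\omega_z^2$. In an axially symmetric trap one also has $\delta\phi\propto(x+iy)^\ell$, with $\omega^2=\ell\omega_\perp^2$ for every $\ell$. These are the familiar surface modes [13]. Uniqueness can therefore only come from the nonlinear terms. Our main result is the following.

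**Theorem 1.** *Let $V$ be smooth and satisfy*

$$|V|+|\partial_tV|+r|\nabla V|=o(r^4)\qquad(r\to\infty), \tag{14}$$

*uniformly on compact time intervals. Then every universal flow defined in all space during an open time interval has a velocity field that is an affine function of $\mathbf r$. If the trap is harmonic and the atom number is finite, the flow is one of the scaling solutions (12), (13).*

A finite energy does not by itself restrict the growth of $\mathbf v$, because the density can decay arbitrarily fast. We therefore first prove that $\phi$ is a polynomial, and then bound its degree. The first step uses rescaling around a weighted maximum, a technique from the theory of nonlinear elliptic equations [14]. It is guided by the Wiman–Valiron principle that a transcendental entire function resembles an exponential near a point of maximum modulus [15].

Fix an interval $|t-t_0|\le\delta$ on which the flow exists, and put $w(t)=1-|t-t_0|/\delta$. For each positive integer $M$ define

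$$G_M(R)=\max_{r\le R,\ |t-t_0|\le\delta}\left[w(t)\left(1-\frac rR\right)\right]^M|\phi(\mathbf r,t)| . \tag{15}$$

We claim that for some $M$ this function grows at most as a power of $R$. Assume the contrary.

If the maximum in Eq. (15) is attained at a point with $r\le R/4$, then $G_M(R)\le2^MG_M(R/2)$. Now the inequality

$$G_M(R)\le\max\{R^3,\,2^MG_M(R/2)\}$$

cannot hold for all large $R$, since iterating it would give $G_M=O(R^{\max(3,M)})$. For each $M$ we can therefore choose $R=R_M\ge1$ such that $G_M(R)>R^3$ and the maximum is attained at a point $(\mathbf r_M,t_M)$ with $R/4<r_M<R$.

We introduce the amplitude, length and time

$$A=|\phi(\mathbf r_M,t_M)|,\qquad a=\frac{R-r_M}{M},\qquad \tau=\frac{a^2}{A}.$$

By construction,

$$A>\frac{R^3}{w(t_M)},\qquad a\le\frac RM,\qquad \frac{a}{r_M}\le\frac3M,\qquad \tau\le\frac{w(t_M)}{M^2}. \tag{16}$$

Set $\mathbf r=\mathbf r_M+a\boldsymbol\xi$ and $t=t_M+\tau\sigma$, with the $\xi_3$ axis along $\mathbf r_M$. The functions

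$$\Phi=\frac{\phi}{A},\qquad \tilde\mu=\frac{a^2\mu}{A^2},\qquad \tilde V=\frac{a^2V}{A^2},\qquad \tilde\gamma=\tau\gamma$$

satisfy Eqs. (8)–(11) in the variables $(\boldsymbol\xi,\sigma)$.

The following estimates refer to $M\to\infty$ and are uniform on bounded sets of $(\boldsymbol\xi,\sigma)$. For large $M$, any such set lies inside the region over which the maximum (15) is taken. By Eqs. (14) and (16), the quantities $\tilde\gamma$, $\tilde V$, $\partial_\sigma\tilde V$ and $\nabla_\xi\tilde V$ are $O(M^{-2})$. Moreover $|\Phi(0,0)|=1$, and the maximum property gives

$$|\Phi|\le\left[\frac{w(t_M)}{w(t_M+\tau\sigma)}\;\frac{R-r_M}{R-|\mathbf r_M+a\boldsymbol\xi|}\right]^M=\left[1+\frac{\xi_3}{M}+O(M^{-2})\right]^M\longrightarrow e^{\xi_3}. \tag{17}$$

The function $\Phi-\tilde\gamma\,\xi^2/4$ is harmonic. The interior estimates for harmonic functions then show that every spatial derivative of $\Phi$ is bounded independently of $M$.

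To control the time derivative we follow a fluid element, $d\boldsymbol\xi/d\sigma=\nabla\Phi$. Since the velocity is bounded, an element starting in a given bounded set stays in a slightly larger one for a time $\sigma_0>0$ independent of $M$. Along its path Eq. (9) gives

$$\frac{d\Phi}{d\sigma}=\tfrac12|\nabla\Phi|^2-\tilde V-\tilde\mu ,$$

while by Eq. (10) $\tilde\mu$ changes only by a factor $1+o(1)$. Integrating over the time $\sigma_0$, and using the bounds on $\Phi$, $\nabla\Phi$ and $\tilde V$, we find that $\tilde\mu$ is bounded. By Eq. (9), so is $\partial_\sigma\Phi$.

The Arzelà–Ascoli theorem now provides a subsequence converging locally uniformly to a function $\Psi(\boldsymbol\xi,\sigma)$. By the interior estimates the spatial derivatives converge in the same way. The limit satisfies

$$\nabla^2\Psi=0,\qquad |\Psi|\le e^{\xi_3},\qquad |\Psi(0,0)|=1 \tag{18}$$

for all $\boldsymbol\xi$ and $\sigma$. The right-hand side of the rescaled Eq. (11) tends to zero, so that, in the sense of distributions,

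$$\partial_\sigma^2\Psi+\partial_\sigma|\nabla\Psi|^2+\Psi_i\Psi_j\Psi_{ij}=0 . \tag{19}$$

Write $\Psi=e^{\xi_3}F$. At fixed $\sigma$ the function $F$ is bounded and obeys $(\nabla^2+2\partial_3+1)F=0$. Its Fourier transform is therefore supported where $-k^2+2ik_3+1=0$, which is the circle $k_3=0$, $k=1$. A distribution supported on this circle has finite order and is annihilated by some power of $k_3$. Hence $F$ is a polynomial in $\xi_3$ and, being bounded, does not depend on $\xi_3$.

The three terms of Eq. (19) are thus proportional to $e^{\xi_3}$, $e^{2\xi_3}$ and $e^{3\xi_3}$, and must vanish separately. The third is continuous, so it vanishes at every point. However, $|F|$ reaches its maximum value $1$ at the origin. There $\Psi_1=\Psi_2=0$, and

$$\Psi_i\Psi_j\Psi_{ij}=\Psi_3^2\Psi_{33}=F^3=\pm1 .$$

This contradiction proves the claim.

It follows that, for some $M$, the bound $|\phi|\le(2/w)^MG_M(2r)$ grows at most as a fixed power of $r$. We apply Liouville's theorem to the harmonic function $\phi-\gamma r^2/4$. It shows that for $|t-t_0|<\delta$ the potential $\phi$ is a polynomial in $\mathbf r$ of bounded degree, with coefficients smooth in $t$.

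Let $d$ be the largest degree that occurs, and let $p(\mathbf r,t)$ be the homogeneous part of degree $d$. Suppose that $d\ge3$. By Eqs. (9) and (14), every term of Eq. (11) other than the cubic one is $O(r^{2d-2})+o(r^{d+2})$, and hence $o(r^{3d-4})$. Dividing by $r^{3d-4}$ and letting $r\to\infty$ we obtain

$$p_ip_jp_{ij}=0 . \tag{20}$$

At a maximum of $|p|$ on the unit sphere the gradient of $p$ is radial, and the left-hand side equals

$$(\partial_rp)^2\,\partial_r^2p=d^3(d-1)\,p^3 .$$

Thus $p$ vanishes identically, contrary to the choice of $d$. We conclude that $d\le2$. Since $t_0$ was arbitrary, the velocity is affine at all times.

If $V$ is a harmonic trap, Eq. (9) shows that $\mu$ is also a polynomial of degree at most two. At fixed $T$ the density is positive and increases with $\mu$. A finite atom number therefore requires every region $\mu>\text{const}$ to have finite volume, so the quadratic part of $\mu$ is negative definite. An affine velocity generates an affine map, which gives Eq. (12), and Eq. (13) follows from Eq. (5). This completes the proof of Theorem 1.

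Together with Eq. (7), the theorem shows that temperature independence characterizes the scaling solutions. Two clouds prepared as described there, and released into a harmonic trap or into free space, share one counterflow-free velocity field if and only if $V_0$ is quadratic and the initial velocity is affine. The theorem also shows that no surface mode of degree three or higher continues to a universal flow of finite amplitude, whatever corrections are added to its shape and frequency.

The exponent in Eq. (14) cannot be improved. Let $V_{ho}=\frac12\omega_\perp^2r_\perp^2+\frac12\omega_z^2z^2$ and consider the static potential

$$V=V_{ho}-\tfrac12\epsilon^2\ell^2r_\perp^{2\ell-2}. \tag{21}$$

Then Eqs. (8)–(10) have the exact solution

$$\phi=\epsilon\,\mathrm{Re}\!\left[(x+iy)^\ell e^{-i\sqrt\ell\,\omega_\perp t}\right]-\mu_ct,\qquad \mu=-\partial_t\phi-V_{ho},\qquad \gamma=0 . \tag{22}$$

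Indeed, $\phi$ is harmonic, and $\frac12|\nabla\phi|^2$ is independent of time and cancels the anharmonic term in Eq. (9). Finally,

$$D\mu=-\partial_t^2\phi-\nabla\phi\cdot\nabla V_{ho}=0 .$$

This is a rotating wave of finite amplitude that solves the two fluid equations at every temperature. For $\ell=2$ it is the rotating ellipsoid found at $T=0$ in Ref. [16]. For $\ell=3$ the potential is quartic and the velocity is quadratic, so $o(r^4)$ cannot be replaced by $O(r^4)$. For $\ell\ge3$ the potential (21) has finite depth, as optical traps do, and the solution is physically relevant for clouds lying well inside the barrier.

Irrotationality is also needed in the normal shell of the cloud. In the trap $V_{ho}$, take a steady rotation with any smooth angular velocity $0\le\Omega(r_\perp)<\omega_\perp$ that vanishes in a cylinder containing the superfluid core. It solves Eqs. (1)–(3) with uniform $T$ and $\mu=\mu_c-V_{ho}+\int_0^{r_\perp}\Omega^2(\rho)\,\rho\,d\rho$.

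Theorem 1 concerns solutions in all space, like those of Refs. [4,8]. In a real cloud hydrodynamics fails in the dilute tails, so it is useful to have a statement involving the superfluid core alone. We can give one for the two standard ways of exciting the gas: a sudden change of potential, after which the gas starts from rest, and a short pulse, which leaves the equilibrium profile initially unchanged.

**Theorem 2.** *Let the trap be harmonic, with arbitrary smooth $K(t)$. Suppose that $\mathbf v_n=\mathbf v_s$ during a time interval in a ball contained in the superfluid. If at one instant $t_0$ either $\mathbf v$ is affine or $\mu$ is quadratic in the ball, then both properties hold there throughout the interval.*

The flow in the ball is universal, so Eqs. (8)–(11) apply and all spatial derivatives of $\phi$ are harmonic. Applying $\nabla^4=(\nabla^2)^2$ to Eq. (9) gives

$$\nabla^4\mu=-2\,\phi_{ijk}\phi_{ijk}. \tag{23}$$

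If $\mu$ is quadratic at $t_0$, the third derivatives of $\phi$ vanish and $\mathbf v$ is affine at $t_0$.

For the opposite implication we use the identity $\nabla^4(qf)=4q_{kl}f_{kl}$, valid for harmonic $f$ and any polynomial $q$ of degree at most two. It gives $\nabla^4(DV)=0$, so that Eqs. (11) and (23) yield

$$(4\partial_t+2\gamma)\,(\phi_{ijk}\phi_{ijk})+\nabla^4(\phi_i\phi_j\phi_{ij})=0 . \tag{24}$$

Suppose that $\phi_{ij}=S_{ij}$ is uniform at $t_0$, and let $\chi=\partial_t\phi$ at that instant. Differentiating Eq. (24) with respect to time at $t_0$ gives

$$8\chi_{ijk}\chi_{ijk}+\nabla^4\left(2\chi_i\phi_jS_{ij}+\phi_i\phi_j\chi_{ij}\right)=0 .$$

Since the $\phi_i$ are affine, the same identity reduces this to

$$\chi_{ijk}\chi_{ijk}+S_{ik}S_{jl}\chi_{ijkl}=0 . \tag{25}$$

The second term is harmonic, so one more Laplacian gives $\chi_{ijkl}\chi_{ijkl}=0$. The second term therefore vanishes, and Eq. (25) then gives $\chi_{ijk}=0$. By Eq. (9), $\mu$ is quadratic at $t_0$.

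It remains to propagate the two properties in time. Choose a constant $c$ such that $\mu'=\mu+cT(t)$ is positive near the center of the ball at $t_0$. Then

$$D\mathbf v+\nabla\mu'=-\nabla V,\qquad \frac{3}{2\mu'}D\mu'+\nabla\cdot\mathbf v=0 . \tag{26}$$

This system is symmetric hyperbolic, so its smooth solutions are determined by their initial data within a domain of dependence [17]. For affine $\mathbf v$ and quadratic $\mu'$ it reduces to closed ordinary differential equations for the coefficients. Our flow therefore has this form near the center for times close to $t_0$.

By Eq. (8), $\phi$ is analytic in $\mathbf r$, so the velocity is affine in the whole ball at those times. The set of times at which $\phi_{ijk}\equiv0$ is thus open. It is also closed, and so it is the entire interval. This proves Theorem 2.

A local statement needs some extra hypothesis. A straight vortex on the axis of $V_{ho}$, with the normal fluid following the superfluid, solves Eqs. (8)–(10) in any ball away from the axis. We have not classified the flows that are universal in only part of the cloud and never meet either condition of Theorem 2.

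We close by calculating how counterflow, and with it second sound, appears when the scaling form is violated. Sudden release from programmable nonharmonic potentials is experimentally available [18]. Let the gas be in equilibrium in $V+U$, with $V$ a static harmonic trap or zero, and switch $U$ off at $t=0$. We work near an interior point of the superfluid, where the thermodynamic functions are smooth, and take $\nabla^2U=0$ there, as for a multipole deformation.

Equations (1)–(3) determine the Taylor coefficients of the solution in $t$ recursively. To find them, we first solve Eqs. (4) and (9) as power series with $\mathbf v_n=\mathbf v_s=\nabla\phi$, allowing $\gamma=\frac23\nabla^2\phi$ to depend on position. These series satisfy Eqs. (1), (2) and (11). They satisfy Eq. (3) except for the force $-s\nabla T$. Equation (11) gives

$$\phi=(U-\mu_c)\,t-\frac{t^3}{6}\left(2|\nabla U|^2+\nabla U\cdot\nabla V\right)+O(t^5).$$

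Integrating $D\ln T=-\frac23\nabla^2\phi$ we find

$$\frac{T}{T_0}=1+\frac{t^4}{18}\,Q(\mathbf r)+O(t^6),\qquad Q=(2U_{ij}+K_{ij})U_{ij}. \tag{27}$$

The omitted force is therefore of order $t^4$. It changes $\mathbf j$ at order $t^5$, the densities $n$ and $s$ at order $t^6$, and $\mathbf v_s$ at order $t^7$. Hence Eq. (27) holds for the full two fluid equations. Using $\mathbf j-n\mathbf v_s=n_n(\mathbf v_n-\mathbf v_s)$ we also obtain

$$\mathbf v_n-\mathbf v_s=-\frac{sT_0}{90\,n_n}\,t^5\,\nabla Q+O(t^6). \tag{28}$$

Since $\nabla^2Q=4U_{ijk}U_{ijk}$, the function $Q$ is uniform only if $U$ is quadratic, in agreement with Theorem 2. For $U=\lambda\,\mathrm{Re}(x+iy)^\ell$ in an axially symmetric trap, the leading relative temperature change is

$$\frac{T-T_0}{T_0}=\frac29\,\lambda^2\ell^2(\ell-1)^2\,r_\perp^{2\ell-4}\,t^4 . \tag{29}$$

It does not depend on the equation of state, and it is of second order in the deformation, which is why linear theory misses it. It is uniform for the quadrupole, which is a scaling mode, and drives a counterflow for every $\ell\ge3$. In an experiment the counterflow produced by viscous heating [8] would add to this effect, which is present already in the dissipationless equations.

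---

[1] T.-L. Ho, Phys. Rev. Lett. **92**, 090402 (2004).

[2] M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science **335**, 563 (2012).

[3] Y. Castin, C. R. Phys. **5**, 407 (2004).

[4] Y.-H. Hou, L. P. Pitaevskii, and S. Stringari, Phys. Rev. A **87**, 033620 (2013); arXiv:1302.2258.

[5] L. V. Ovsyannikov, Dokl. Akad. Nauk SSSR **111**, 47 (1956); F. J. Dyson, J. Math. Mech. **18**, 91 (1968).

[6] Y. Castin and R. Dum, Phys. Rev. Lett. **77**, 5315 (1996); Yu. Kagan, E. L. Surkov, and G. V. Shlyapnikov, Phys. Rev. A **55**, R18 (1997); C. Menotti, P. Pedri, and S. Stringari, Phys. Rev. Lett. **89**, 250402 (2002).

[7] T. Schäfer and C. Chafin, arXiv:0912.4236.

[8] J. Hou and T. Schäfer, arXiv:2105.05284, Secs. III and V.

[9] M. K. Tey *et al.*, Phys. Rev. Lett. **110**, 055303 (2013).

[10] Yu. V. Shan'ko, J. Appl. Mech. Tech. Phys. **58**, 957 (2017).

[11] A. W. Marris, Arch. Ration. Mech. Anal. **51**, 85 (1973).

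[12] L. D. Landau, J. Phys. USSR **5**, 71 (1941); I. M. Khalatnikov, *An Introduction to the Theory of Superfluidity* (Benjamin, New York, 1965).

[13] S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996); A. Griffin, W.-C. Wu, and S. Stringari, Phys. Rev. Lett. **78**, 1838 (1997).

[14] B. Gidas and J. Spruck, Commun. Partial Differ. Equ. **6**, 883 (1981); P. Poláčik, P. Quittner, and P. Souplet, Duke Math. J. **139**, 555 (2007).

[15] W. K. Hayman, Canad. Math. Bull. **17**, 317 (1974).

[16] A. Recati, F. Zambelli, and S. Stringari, Phys. Rev. Lett. **86**, 377 (2001).

[17] A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables* (Springer, New York, 1984).

[18] S. Yu *et al.*, arXiv:2611.05028.
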